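\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{notas}[theo]{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Invariants of $\PGL_n$ and symbol algebras]
{Cohomological invariants of $\PGL_n$\\ and products of symbol algebras}
\author{Claude}
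\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be a cohomological invariant of degree at least $3$ of the
central simple algebras of degree $n$ over the extensions of $\CC$.
We compute $\theta$ on all tensor products of symbol algebras, for every
$n$ and in every degree. It vanishes on them, with a single exception,
which has degree $4$ and comes from the trace form. Thus the invariant of
Rost, Serre and Tignol has no analogue detecting products of three or more
quaternion algebras, or products of several symbols of odd degree.
It follows that their decomposition of the trace form into Pfister forms
holds in degree $n$ if and only if $8$ does not divide $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cohomological invariant of $\PGL_n$ attaches to each central simple
algebra of degree $n$ a Galois cohomology class of its centre, compatibly
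with extension of scalars \cite{GMS}. Very few such invariants are known.
The first algebras on which one would evaluate them are the tensor
products of symbol algebras, which are the algebras coming from the finite
abelian subgroups of $\PGL_n$.

Over $\CC$, the invariants of degree two are the multiples of the Brauer
class \cite{BlM}. In degree three, Saltman proved that there is no
unramified invariant \cite{Sa}, and Merkurjev that there is no invariant
at all \cite{Me}.

In degree four, Rost, Serre and Tignol \cite{RST} showed that the trace
form of an algebra of degree $4$ is the sum, in the Witt ring, of a
$2$-fold and a $4$-fold Pfister form. The second one gives an invariant of
$\PGL_4$ whose value on $(a_1,b_1)_2\otimes(a_2,b_2)_2$ is the symbol
$\{a_1,b_1,a_2,b_2\}$ modulo $2$. This suggests the following question.
Given a prime $p$, is there an invariant of $\PGL_{p^r}$ of degree $2r$
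which does not vanish on the generic product
\begin{equation}\label{equ:intro}
(a_1,b_1)_p\otimes\dots\otimes(a_r,b_r)_p\ ?
\end{equation}
There are several reasons to expect one. Reichstein and Youssin proved
that this algebra requires $2r$ parameters \cite{RY}, and such an
invariant would account for their bound. On algebras of exponent $p$ it
does exist: it is the $r$-th divided power of the Brauer class
\cite{Ka,Vi,BaM}. Finally, for $p=2$ the trace form is defined for all
algebras, and its value on \eqref{equ:intro} is the expected $2r$-fold
Pfister form.

We show here that the answer is negative unless $r=1$ or $p=r=2$. More
precisely, we determine the values on products of symbol algebras of all
the invariants of $\PGL_n$, for all $n$ and in all degrees. We do not
decide whether a nonzero invariant can vanish on all these products.

The proof compares different products of symbols which have a common
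maximal subfield $L$. By taking residues, an invariant of arbitrary degree
gives an invariant of degree $2$ or $3$ of the relative Brauer group of
$L$. An invariant of degree $j\leq3$ of such a group is a polynomial map
of degree less than $j$. On the other hand, it vanishes at too many points
to be a nonzero polynomial of that degree, except in one case.

Section \ref{sec:def} contains the notations and section \ref{sec:result}
the main theorem, whose vanishing statements are proved in section
\ref{sec:proof}. In section \ref{sec:trace} we construct the exceptional
invariant and decide when the trace form is a sum of Pfister forms. The
last section deals with divided powers.

\section{Definitions}\label{sec:def}

\begin{notas}
All fields are extensions of $\CC$. We use the roots of unity
$\exp(2i\pi/q)$ to trivialise Tate twists, and we put
\[H^d(K)=H^d(K,\QZ).\]
Thus $H^2(K)$ is the Brauer group $\Br(K)$. For $c$ in $\QZ$ and
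$a_1,\dots,a_d$ in $K^*$, we write $c\{a_1,\dots,a_d\}$ for the
corresponding symbol in $H^d(K)$. It is multiplicative in each variable.
It is also alternating, because $-1$ is divisible in $\CC^*$. If
$I=\{i_1<\dots<i_d\}$, we abbreviate $\{a_{i_1},\dots,a_{i_d}\}$ to
$\{a_I\}$. The symbol algebra $(a,b)_q$ has degree $q$ and class
$\frac1q\{a,b\}$. Matrix algebras are symbol algebras.

For $N\geq0$, let $K_N$ be the field $K((t_1))\dots((t_N))$. One has
\begin{equation}\label{equ:laurent}
H^d(K_N)=\bigoplus_{I\subset\{1,\dots,N\}}H^{d-|I|}(K)\cup\{t_I\}.
\end{equation}
We denote by $\partial_N:H^d(K_N)\to H^{d-N}(K)$ the coefficient of
$\{t_1,\dots,t_N\}$. It commutes with extension of $K$. By
\eqref{equ:laurent}, if $t_1,\dots,t_N$ are independent variables, a sum
$\sum_Ic_I\{t_I\}$ with $c_I\in\QZ$ vanishes over $K(t_1,\dots,t_N)$ only
if all the $c_I$ are zero.

If $L$ is an \'etale $K$-algebra, $\Br(L/K)$ is the kernel of
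$\Br(K)\to\Br(L)$. The index and the exponent of its elements divide
$\dim_KL$.
\end{notas}

\begin{defi}
For positive integers $n$ and $m$, let $\Br_{n,m}(K)$ be the set of
classes in $\Br(K)$ whose index divides $n$ and whose exponent divides
$m$. An \emph{invariant of type $(n,m)$ and degree $d$} is a collection of
maps
\[\theta:\Br_{n,m}(K)\to H^d(K)\]
commuting with all embeddings of fields over $\CC$. The set
$\Br_{n,n}(K)$ is the set of isomorphism classes of central simple
$K$-algebras of degree $n$. Invariants of type $(n,n)$ are called
\emph{invariants of $\PGL_n$}.
\end{defi}

We shall evaluate invariants on families of algebras, and we use the
following terminology for the result.

\begin{defi}\label{def:regular}
Let $Z$ be a smooth geometrically integral variety over a field $k$. A
\emph{cohomological function of degree $d$} on $Z$ is a collection of maps
$\eta:Z(K)\to H^d(K)$, for the extensions $K$ of $k$, with two properties.
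It commutes with embeddings over $k$, and for any $z$ in $Z(K[[t]])$ its
value at $z\in Z(K((t)))$ is the image of $\eta(z(0))$.
\end{defi}

For example, a class $\xi$ in $H^d_\et(Z,\QZ)$ defines the cohomological
function $z\mapsto z^*\xi$, since $K[[t]]$ and $K$ have the same \'etale
cohomology.

\section{Description of the invariants on products of symbols}
\label{sec:result}

\begin{theo}\label{theo:main}
Let $\theta$ be an invariant of $\PGL_n$ of degree $d\geq3$. Consider the
algebras
\[A=(a_1,b_1)_{n_1}\otimes\dots\otimes(a_l,b_l)_{n_l},
\qquad n_1\cdots n_l=n,\]
over the extensions of $\CC$.

\textup{(a)} If $d\neq4$, or if $4$ does not divide $n$, then
$\theta(A)=0$ for all these algebras.

\textup{(b)} If $d=4$ and $4$ divides $n$, there is an element $\epsilon$
of $\{0,\frac12\}$, depending only on $\theta$, such that
\[\theta(A)=\begin{cases}
\epsilon\{a_i,b_i,a_j,b_j\}&\text{if exactly two of the degrees, $n_i$ and
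$n_j$, are even,}\\
0&\text{otherwise.}
\end{cases}\]

\textup{(c)} If $4$ divides $n$, there is an invariant of degree $4$ for
which $\epsilon=\frac12$.
\end{theo}

\begin{rems}
(i) An invariant of $\PGL_{p^r}$ of degree $2r$ which is nonzero on
\eqref{equ:intro} therefore exists if and only if $r=1$ or $p=r=2$.

(ii) Let $B$ be a finite abelian subgroup of $\PGL_n(\CC)$. The quotient
of $B$ by the kernel of its commutator pairing is an orthogonal sum of
groups $(\ZZ/q_i\ZZ)^2$, and the product of the $q_i$ divides $n$. The
algebra defined by a $B$-torsor is then a product of symbol algebras of
degrees $q_i$ and of a matrix algebra. So the theorem gives the
restriction of the invariants of $\PGL_n$ to all its finite abelian
subgroups.

(iii) The theorem does not classify the invariants of $\PGL_n$. It shows
that any invariant of degree at least $5$, if there is one, is an
obstruction to being a product of symbol algebras.
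\end{rems}

\section{Proof of the main theorem}\label{sec:proof}

In this section we prove (a) and (b). We begin with a standard property of
cohomological functions; compare \cite{GMS}. We write $\mathcal H^d$ for
the Zariski sheaf associated with $U\mapsto H^d_\et(U,\QZ)$. By \cite{BO},
if $Z$ is smooth and integral, $H^0(Z,\mathcal H^d)$ is the group of
classes in $H^d(k(Z))$ whose residues vanish at all points of codimension
one of $Z$.

\begin{lemma}\label{lemma:generic}
The value of a cohomological function $\eta$ of degree $d$ at the generic
point of $Z$ belongs to $H^0(Z,\mathcal H^d)$, and it determines $\eta$.
\end{lemma}

\begin{proof}
The completed local ring at a point of codimension one with residue field
$\kappa$ is $k$-isomorphic to $\kappa[[t]]$. Over $\kappa((t))$ the
generic value of $\eta$ comes from $\kappa$, so its residue is zero.

Assume that the generic value is zero, and let $z\in Z(K)$. The completed
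local ring of $Z_K$ at $z$ is $K[[t_1,\dots,t_N]]$. It gives a point $z'$
in $Z(K_N)$ above the generic point of $Z$, and $\eta(z')=0$. Applying
definition \ref{def:regular} to $t_N,\dots,t_1$ in turn, we see that
$\eta(z')$ is the image of $\eta(z)$. Hence $\eta(z)=0$ by
\eqref{equ:laurent}.
\end{proof}

\begin{lemma}\label{lemma:split}
A cohomological function of degree $d$ on the torus $\Gm^N$ over $\CC$ can
be written in a unique way as
\[(t_1,\dots,t_N)\longmapsto\sum_{|I|=d}c_I\{t_I\},\qquad c_I\in\QZ.\]
\end{lemma}

\begin{proof}
For any field $E$, the classes in $H^d(E(t))$ which are unramified on
$\Gm$ form the group $H^d(E)\oplus H^{d-1}(E)\cup\{t\}$. Take
$E=\CC(t_1,\dots,t_{N-1})$. If a class is unramified on $\Gm^N$, its two
components are unramified on $\Gm^{N-1}$. Since $H^i(\CC)=0$ for $i>0$,
induction shows that the generic value has the required form. We conclude
by lemma \ref{lemma:generic}.
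\end{proof}

For tori which are not split we need a restriction on the degree. The next
proof follows the one given in \cite{Pe} for quotients of linear
representations of finite groups, which is attributed there to
Colliot-Th\'el\`ene.

\begin{lemma}\label{lemma:lift}
If $Z$ is a torus over $k$ and $j\leq3$, every cohomological function of
degree $j$ on $Z$ is defined by a class in $H^j_\et(Z,\QZ)$.
\end{lemma}

\begin{proof}
By lemma \ref{lemma:generic}, it is enough to show that
$H^j_\et(Z,\QZ)\to H^0(Z,\mathcal H^j)$ is onto. In the Bloch--Ogus
spectral sequence \cite{BO}, the term $H^a(Z,\mathcal H^b)$ vanishes for
$a>b$. This settles the case $j\leq2$. For $j=3$, the cokernel embeds in
\[H^2(Z,\mathcal H^2)=\CH^2(Z)\otimes\QZ.\]
Over a finite extension of $k$ the torus is an open subset of an affine
space, so its group $\CH^2$ vanishes. By restriction and corestriction,
$\CH^2(Z)$ is a torsion group. Thus $\CH^2(Z)\otimes\QZ=0$.
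\end{proof}

We now prove the polynomiality statement announced in the introduction. It
is closely related to the description by Blinstein and Merkurjev
\cite{BlM} of the invariants of tori of degrees $2$ and $3$.

\begin{prop}\label{prop:differences}
Let $j\in\{2,3\}$ and let $L_1,\dots,L_j$ be finite extensions of a field
$k$. Suppose that for each extension $K$ of $k$ we are given a map
\[\beta:\prod_{i=1}^j\Br(L_i\otimes_kK/K)\to H^j(K),\]
and that these maps commute with embeddings over $k$. For
$\alpha=(\alpha_1,\dots,\alpha_j)$ and $I\subset\{1,\dots,j\}$, let
$\alpha^I$ be obtained from $\alpha$ by replacing $\alpha_i$ with $0$ for
$i\notin I$. Then
\[\sum_{I\subset\{1,\dots,j\}}(-1)^{|I|}\beta(\alpha^I)=0.\]
\end{prop}

\begin{proof}
Let $S_i$ be the torus $(R_{L_i/k}\Gm)/\Gm$. By Hilbert's theorem 90,
\[H^1(K,S_i)=\Br(L_i\otimes_kK/K).\]
Embed $S_i$ in a quasi-trivial torus, with quotient $T_i$. The connecting
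map $T_i(K)\to H^1(K,S_i)$ is a surjective homomorphism. Let
$Z=T_1\times\dots\times T_j$, and let $\eta$ be the composite of these
maps with $\beta$. Since $H^1(K[[t]],S_i)=H^1(K,S_i)$, it is a
cohomological function on $Z$. By lemma \ref{lemma:lift}, it is defined by
a class $\xi$ in $H^j_\et(Z,\QZ)$.

Let $e_i$ be the endomorphism of $Z$ which replaces the $i$-th coordinate
by $1$. The $e_i$ are commuting idempotents, so
\[\Pi=\prod_{i=1}^j(1-e_i^*)\]
is a projector. Up to sign, the sum in the statement is the value of
$\Pi\xi$ at any point above $\alpha$. We shall prove that $\Pi\xi=0$.

Let $\overline k$ be an algebraic closure of $k$ and $M_i$ the character
lattice of $T_i$ over $\overline k$. We have
\[H^b_\et(Z_{\overline k},\QZ)=\bigoplus_{b_1+\dots+b_j=b}
\Lambda^{b_1}M_1\otimes\dots\otimes\Lambda^{b_j}M_j\otimes\QZ,\]
and $\Pi$ is the projection onto the terms with all $b_i\geq1$. It is
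therefore zero for $b<j$. Since $\Pi$ acts on the Hochschild--Serre
spectral sequence
\[H^a(k,H^b_\et(Z_{\overline k},\QZ))\Rightarrow H^{a+b}_\et(Z,\QZ),\]
the group $\Pi H^j_\et(Z,\QZ)$ injects into $H^j_\et(Z_{\overline k},\QZ)$.
The latter group consists of sums of symbols in a basis of characters, so
it injects into $H^j(\overline k(Z))$.

If $K$ contains $\overline k$, all the groups $\Br(L_i\otimes_kK/K)$
vanish and $\eta$ is constant on $Z(K)$. Hence $\Pi\xi$ vanishes at the
generic point of $Z_{\overline k}$, and so $\Pi\xi=0$.
\end{proof}

From now on $\theta$ is an invariant of type $(n,m)$ and degree $d\geq1$.
A sequence of positive integers is called \emph{admissible} if its terms
divide $m$ and their product divides $n$.

\begin{lemma}\label{lemma:F}
Let $(q_1,\dots,q_l)$ be admissible and
$\alpha=\sum_{i=1}^l\frac1{q_i}\{a_i,b_i\}$. If $d$ is odd, then
$\theta(\alpha)=0$. If $d=2h$, then
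\begin{equation}\label{equ:F}
\theta(\alpha)=\sum_{i_1<\dots<i_h}F(q_{i_1},\dots,q_{i_h})
\{a_{i_1},b_{i_1},\dots,a_{i_h},b_{i_h}\},
\end{equation}
where $F$ is a function from the admissible sequences of length $h$ to
$\QZ$ which depends only on $\theta$. Moreover,

\textup{(i)} $F(q_1,\dots,q_h)=0$ if some $q_i$ is equal to $1$;

\textup{(ii)} $F(q_1,\dots,q_h)=eF(q_1,\dots,q_{h-1},eq_h)$ if the last
sequence is admissible.
\end{lemma}

\begin{proof}
The class $\alpha$ is defined on $\Gm^{2l}$. So $\theta(\alpha)$ is a
cohomological function of the $2l$ variables $a_i$, $b_i$, and lemma
\ref{lemma:split} applies. To isolate the coefficient $c_I$, set the
variables outside $I$ equal to $1$. If $I$ contains only one of $a_i$ and
$b_i$, the resulting function does not depend on that variable, and
$c_I=0$. If $I$ is a union of $h$ pairs, $c_I$ depends only on the
corresponding degrees. This defines $F$ and proves \eqref{equ:F}.

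If $q_i=1$, then $\alpha$ does not depend on $a_i$, which gives (i).
Assertion (ii) follows from
$\frac1{q_h}\{a_h,b_h\}=\frac1{eq_h}\{a_h,b_h^e\}$.
\end{proof}

We assume for the rest of this section that $d=2h$. Let $\Omega$ be a
nonsingular alternating integral matrix of size $d$. By the theorem of
Frobenius, it is congruent under $\GL_d(\ZZ)$ to a direct sum of blocks
$\bigl(\begin{smallmatrix}0&-q'_i\\q'_i&0\end{smallmatrix}\bigr)$, with
positive integers $q'_1\mid\dots\mid q'_h$. We call $(q'_1,\dots,q'_h)$
the \emph{type} of $\Omega$. The integer $q'_1$ is the greatest common
divisor of the entries of $\Omega$, and $q'_1\cdots q'_h=|\Pf\Omega|$. For
$u\in(K^*)^d$, we put
\[[\Omega](u)=\sum_{i<l}(\Omega^{-1})_{il}\{u_i,u_l\}\in\Br(K).\]

\begin{lemma}\label{lemma:matrix}
Assume that $\Pf\Omega$ divides $n$ and that $m\Omega^{-1}$ is integral.
Then the type $q'$ of $\Omega$ is admissible, $[\Omega](u)$ belongs to
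$\Br_{n,m}(K)$, and
\[\theta([\Omega](u))=\pm F(q')\{u_1,\dots,u_d\}.\]
In particular this class is zero if the entries of $\Omega$ are coprime.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the normal form of $\Omega$. Write
$\Omega^{-1}={}^t\!R\,\Omega'^{-1}R$ with $R$ in $\GL_d(\ZZ)$. Then
$m\Omega'^{-1}$ is integral, so $q'$ is admissible. Put
$v_i=\prod_lu_l^{R_{il}}$. As symbols are alternating,
\[[\Omega](u)=\sum_{i=1}^h\frac1{q'_i}\{v_{2i-1},v_{2i}\}
\quad\text{and}\quad
c\{v_1,\dots,v_d\}=\det(R)\,c\{u_1,\dots,u_d\}\]
for all $c$ in $\QZ$. It remains to apply lemma \ref{lemma:F}.
\end{proof}

The next proposition is the heart of the proof. The algebras to which we
apply $\theta$ are built from abelian crossed products, as in \cite{AS}.

\begin{prop}\label{prop:relations}
Assume that $h\geq2$ and put $j=\min(h,3)$. Let $q=(q_1,\dots,q_h)$ be an
admissible sequence such that $q_iq_l$ divides $m$ for $1\leq i<l\leq j$.

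\textup{(i)} If $h\geq3$, then $F(q)=0$.

\textup{(ii)} If $h=2$, then $2F(q)=0$ and
\[F(q_1,q_2)=F(g,q_1q_2/g),\qquad\text{where }g=\gcd(q_1,q_2,2).\]
\end{prop}

\begin{proof}
Let $k=\CC(x_1,\dots,x_j)$, where the $x_i$ are independent variables. Put
\[L=k(x_1^{1/q_1},\dots,x_j^{1/q_j})\quad\text{and}\quad
L_{il}=k(x_i^{1/q_i},x_l^{1/q_l})\ \text{ for }i<l\leq j.\]
If $j=3$, we take $(L_1,L_2,L_3)=(L_{12},L_{13},L_{23})$. If $j=2$, we
take $L_1=L_2=L_{12}$.

Let $K$ be an extension of $k$ and $N=d-j$. We call the variables of $K_N$
\[s_1,\dots,s_j,a_{j+1},b_{j+1},\dots,a_h,b_h,\]
and we consider in $\Br(K_N)$ the class
\[\gamma=\sum_{i\leq j}\frac1{q_i}\{x_i,s_i\}
+\sum_{i>j}\frac1{q_i}\{a_i,b_i\}.\]
Let $\alpha_i\in\Br(L_i\otimes_kK/K)$ for $1\leq i\leq j$. The $\alpha_i$
and the first $j$ terms of $\gamma$ are all split by the \'etale algebra
$L\otimes_kK_N$, which has dimension $q_1\cdots q_j$. So the index of
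$\alpha_1+\dots+\alpha_j+\gamma$ divides $q_1\cdots q_h$, and hence $n$.
Its exponent divides $m$, because $[L_{il}:k]=q_iq_l$ does. We may
therefore define
\[\beta(\alpha_1,\dots,\alpha_j)
=\partial_N\,\theta(\alpha_1+\dots+\alpha_j+\gamma)\in H^j(K).\]
These maps satisfy the hypothesis of proposition \ref{prop:differences}.

We evaluate them for $K=k$. The class
\[\alpha_{il}=\frac1{q_iq_l}\{x_i,x_l\}\]
is split by $L_{il}$. Let $\kappa$ be an alternating integral matrix of
size $j$, let $D$ be the diagonal matrix with entries $q_1,\dots,q_j$, and
put
\[\Omega_\kappa=\begin{pmatrix}0&-D\\D&\kappa\end{pmatrix}\oplus
\bigoplus_{i>j}\begin{pmatrix}0&-q_i\\q_i&0\end{pmatrix}.\]
Then $|\Pf\Omega_\kappa|=q_1\cdots q_h$, and
\[\begin{pmatrix}0&-D\\D&\kappa\end{pmatrix}^{-1}
=\begin{pmatrix}D^{-1}\kappa D^{-1}&D^{-1}\\-D^{-1}&0\end{pmatrix}.\]
It follows that $m\Omega_\kappa^{-1}$ is integral and that
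\[\sum_{i<l}\kappa_{il}\alpha_{il}+\gamma
=[\Omega_\kappa](x_1,\dots,x_j,s_1,\dots,s_j,a_{j+1},\dots,b_h).\]
By lemma \ref{lemma:matrix},
\[\partial_N\,\theta\Bigl(\sum_{i<l}\kappa_{il}\alpha_{il}+\gamma\Bigr)
=\varphi(\kappa)\{x_1,\dots,x_j\},\]
where $\varphi(\kappa)\in\QZ$ is, up to sign, the value of $F$ on the type
of $\Omega_\kappa$. In particular,
\begin{equation}\label{equ:vanish}
\varphi(\kappa)=0\quad\text{if some entry of $\kappa$ is equal to $\pm1$.}
\end{equation}
Moreover $\varphi(0)=\pm F(q)$, by \eqref{equ:F}.

Assume that $j=3$. Proposition \ref{prop:differences}, applied to
$(\alpha_{12},\alpha_{13},\alpha_{23})$, gives
\[\sum_{\kappa_{12},\kappa_{13},\kappa_{23}\in\{0,1\}}
(-1)^{\kappa_{12}+\kappa_{13}+\kappa_{23}}\varphi(\kappa)=0.\]
Seven of the eight terms vanish by \eqref{equ:vanish}. So $\varphi(0)=0$,
which proves (i).

Assume that $j=2$, and identify $\kappa$ with the integer $\kappa_{12}$.
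Proposition \ref{prop:differences}, applied to
$(\alpha_{12},-\alpha_{12})$ and to $(\alpha_{12},\alpha_{12})$, gives
\[2\varphi(0)=\varphi(1)+\varphi(-1)\quad\text{and}\quad
\varphi(0)+\varphi(2)=2\varphi(1).\]
Both right-hand sides vanish by \eqref{equ:vanish}. The type of $\Omega_2$
is $(g,q_1q_2/g)$. This proves (ii), since signs do not matter for
elements killed by $2$.
\end{proof}

\begin{proof}[Proof of assertions \textup{(a)} and \textup{(b)} of
theorem \ref{theo:main}]
We take $m=n$. Every admissible sequence then satisfies the hypothesis of
proposition \ref{prop:relations}. If $d$ is odd, we use lemma
\ref{lemma:F}. If $d$ is even and at least $6$, the function $F$ is zero
by proposition \ref{prop:relations} (i), and we use \eqref{equ:F}.

Let $d=4$. By proposition \ref{prop:relations} (ii) and lemma
\ref{lemma:F} (i), we have $F(q_1,q_2)=0$ unless $q_1$ and $q_2$ are both
even. This completes the proof of (a). If $4$ divides $n$, put
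$\epsilon=F(2,n/2)$, so that $2\epsilon=0$. For even $q_1$ and $q_2$,
lemma \ref{lemma:F} (ii) gives
\[F(q_1,q_2)=F(2,q_1q_2/2)=\frac n{q_1q_2}\,\epsilon.\]
The integer $n/(n_in_j)$ is odd exactly when all the other degrees are
odd. Thus \eqref{equ:F} reduces to the formula in (b).
\end{proof}

\section{Trace forms}\label{sec:trace}

\subsection{The setting}
Let $W(K)$ be the Witt ring of $K$ and $I^j$ the powers of its fundamental
ideal. By the Milnor conjectures \cite{OVV}, there are homomorphisms
$e_j:I^j\to H^j(K,\ZZ/2\ZZ)$ with kernel $I^{j+1}$. As $K$ contains all
roots of unity, $H^j(K,\ZZ/2\ZZ)$ injects into $H^j(K)$, and the value of
$e_j$ on the Pfister form $\pf{a_1,\dots,a_j}$ is
$\frac12\{a_1,\dots,a_j\}$.

The trace form of a central simple algebra $A$ is
$T_A:x\mapsto\Trd(x^2)$. It is multiplicative with respect to tensor
products. Let $x$ and $y$ be the standard generators of $(a,b)_q$. The
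monomials $x^uy^v$ with $(2u,2v)\not\equiv(0,0)$ modulo $q$ span a
hyperbolic subspace, which is orthogonal to the remaining monomials. Since
complex numbers are squares, we get in $W(K)$
\begin{equation}\label{equ:trace}
T_{(a,b)_q}=\begin{cases}\langle1\rangle&\text{if $q$ is odd,}\\
\pf{a,b}&\text{if $q$ is even.}\end{cases}
\end{equation}

Assume that the degree $n$ of $A$ is even. Let $A_2$ be the $2$-primary
component of $A$, of degree $2^r$. The class $\frac n2[A]=2^{r-1}[A_2]$ is
that of the exterior power $\lambda^{2^{r-1}}A_2$ \cite[\S3]{KMRT}, whose
degree $\binom{2^r}{2^{r-1}}$ is not divisible by $4$. It is therefore the
class of a quaternion algebra. We denote by $N_A$ the norm form of this
quaternion algebra.

\subsection{The results}
The first statement proves assertion (c) of theorem \ref{theo:main}. For
$n=4$, the invariant it gives is the one of \cite{RST}.

\begin{prop}\label{prop:existence}
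If $4$ divides $n$, then $T_A-N_A$ belongs to $I^4$ for every algebra $A$
of degree $n$. The invariant $A\mapsto e_4(T_A-N_A)$ has
$\epsilon=\frac12$.
\end{prop}

We say that an element of $W(K)$ has a \emph{Pfister expansion} if it is a
finite sum $\sum_{j\geq0}\pi_j$, where each $\pi_j$ is zero or a $j$-fold
Pfister form.

\begin{theo}\label{theo:trace}
If $8$ does not divide $n$, the trace form of every algebra of degree $n$
has a Pfister expansion. If $8$ divides $n$, the trace form of the generic
division algebra of degree $n$ over $\CC$ has none.
\end{theo}

\subsection{Proofs of the results}

\begin{proof}[Proof of proposition \ref{prop:existence}]
We use the known invariants of $\PGL_n$ over $\CC$ in low degrees. Those
of degree $1$ vanish because the group is connected \cite[\S31]{KMRT}.
Those of degree $2$ are the multiples of the Brauer class \cite{BlM}.
Those of degree $3$ vanish, since over any base field $k$ the normalised
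ones are the cup-products of the Brauer class with elements of $k^*$
\cite{Me}.

The form $T_A$ has even dimension, and $e_1(T_A)$ is an invariant of
degree $1$. So $T_A\in I^2$. Next $e_2(T_A)=c[A]$ for some integer $c$,
and \eqref{equ:trace} with $q=n$ shows that $c\equiv n/2$ modulo $n$. So
$T_A-N_A\in I^3$. Finally $e_3(T_A-N_A)$ is an invariant of degree $3$, so
$T_A-N_A\in I^4$.

For $A=(a_1,b_1)_2\otimes(a_2,b_2)_{n/2}$, we have $\frac n2[A]=0$. Hence
$N_A=0$, while $T_A=\pf{a_1,b_1,a_2,b_2}$ by \eqref{equ:trace}. Thus
$\epsilon=\frac12$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:trace}]
An algebra of odd degree is split by an extension of odd degree, so its
trace form is $\langle1\rangle$ by Springer's theorem. Hence $T_A$ is the
trace form of the $2$-primary component of $A$. If $8$ does not divide
$n$, this component has degree $1$, $2$ or $4$, and the first assertion
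follows from \eqref{equ:trace} and \cite{RST}.

Assume now that $8$ divides $n$ and that the trace form of the generic
division algebra has a Pfister expansion. This algebra is the generic
fibre of an Azumaya algebra over a smooth variety $U$, and any algebra $A$
of degree $n$ over a field $K$ is its fibre at some point of $U(K)$.
Complete $U_K$ at that point, as in lemma \ref{lemma:generic}. We find
that $T_A$ has a Pfister expansion over $K_N$. There is a ring retraction
$W(K_N)\to W(K)$ which sends each $\langle t_i\rangle$ to
$\langle1\rangle$, and it maps $j$-fold Pfister forms to $j$-fold Pfister
forms. So $T_A$ has a Pfister expansion $\sum_j\pi_j(A)$ over $K$.

By the Arason--Pfister theorem, a $j$-fold Pfister form is determined by
its class modulo $I^{j+1}$. By induction on $j$, the expansion is
therefore unique. Hence $A\mapsto e_6(\pi_6(A))$ is an invariant of
$\PGL_n$ of degree $6$. By \eqref{equ:trace}, its value on
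\[(a_1,b_1)_2\otimes(a_2,b_2)_2\otimes(a_3,b_3)_{n/4}\]
is $\frac12\{a_1,b_1,a_2,b_2,a_3,b_3\}$. This is nonzero for independent
variables, which contradicts theorem \ref{theo:main} (a).
\end{proof}

\section{The case of divided powers}

Let $p$ be a prime. By the Merkurjev--Suslin theorem, a Brauer class
killed by $p$ is a sum $\sum_i\frac1p\{a_i,b_i\}$. Its $h$-th divided
power
\[\gamma_h\Bigl(\sum_i\tfrac1p\{a_i,b_i\}\Bigr)
=\sum_{i_1<\dots<i_h}\tfrac1p\{a_{i_1},b_{i_1},\dots,a_{i_h},b_{i_h}\}\]
does not depend on the chosen sum \cite{Ka,Vi}. So $\gamma_h$ is an
invariant of type $(p^r,p)$ for every $r$. Except when $p=h=2$, the
obstruction to extending it already appears for algebras of exponent
$p^2$.

\begin{theo}
Let $2\leq h\leq r$.

\textup{(a)} If $(p,h)\neq(2,2)$, then $\gamma_h$ is not the restriction
of an invariant of type $(p^r,p^2)$.

\textup{(b)} The invariant $\gamma_h$ is the restriction of an invariant
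of $\PGL_{p^r}$ if and only if $p=h=r=2$.
\end{theo}

\begin{proof}
An extension of $\gamma_h$ would satisfy $F(p,\dots,p)=\frac1p$. We apply
proposition \ref{prop:relations} with $n=p^r$ and $m=p^2$. It gives
$F(p,\dots,p)=0$ if $h\geq3$, and $2F(p,p)=0$ if $h=2$. This proves (a).

An invariant of $\PGL_{p^r}$ restricts to an invariant of type
$(p^r,p^2)$, so for (b) we may assume that $p=h=2$. By the computation at
the end of section \ref{sec:proof}, we have $F(2,2)=2^{r-2}\epsilon$,
which vanishes if $r\geq3$. If $r=2$, every algebra of degree $4$ and
exponent dividing $2$ is a product of two quaternion algebras, by Albert's
theorem. On such a product the invariant of proposition
\ref{prop:existence} agrees with $\gamma_2$.
\end{proof}

\end{document}
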